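\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{itheorem}[subsection]{Theorem}
\newtheorem{icorollary}[subsection]{Corollary}
\newtheorem{iconjecture}[subsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bP}{\mathbf P}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\cl}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

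\title[Poincar\'e Series and Geodesic Tubes]{Hecke Algebra-valued Poincar\'e Series and Euler Products over Geodesic Tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kang and McCallum conjectured that the alternating product of the Hecke-algebra-valued Poincar\'e series of the parabolic subgroups of an affine Weyl group factors over the straight generators of geodesic tubes. This was known in rank two and, by work of Kang and Yu, in types $\widetilde A$ and $\widetilde C$. We prove the conjecture in all types and for arbitrary invertible parameters. We then extend it, at the level of determinants, to every infinite Coxeter group, where it becomes an Euler product over prime straight elements. A zeta identity follows for finite quotients of regular buildings of any infinite type.
\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e series of a Coxeter group counts its elements by length. When each element is weighted by a Hecke operator, the series also counts certain closed galleries in finite quotients of buildings. This paper identifies those galleries for every infinite Coxeter group, and in doing so settles a conjecture of Kang and McCallum.

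Let $(W,S)$ be a Coxeter system with $S$ finite. Let $R$ be a ring and let $e_s\in R^\times$, $s\in S$, satisfy the braid relations. Then $e_w\in R^\times$ is defined for each $w\in W$ by means of any reduced word. The main example is a Hecke algebra $H$ with invertible parameters, equal or not. For $Y\subseteq W$ put
\[
P_Y=\sum_{w\in Y}e_wu^{\ell(w)}\in R[[u]],
\qquad\text{and put}\qquad
\Alt(W)=\prod_{I\subseteq S}P_{W_I}^{(-1)^{|S\smallsetminus I|}}.
\]
We regard $\Alt(W)$ as an element of the maximal abelian quotient $(R[[u]]^\times)^{\rm ab}$. Series of this kind go back to Gyoja \cite{Gy}.

In type $\widetilde A_1$, Hoffman \cite{Ho} rewrote Hashimoto's formula \cite{Ha} for the Ihara zeta function of a quotient of the Bruhat--Tits tree as the determinant of $\Alt(W)$. Kang and McCallum \cite{KM} found the analogue in rank two and proposed one in general. Kang and Yu \cite{KY} supplied the geometry needed to state it precisely. Let $W$ be the affine Weyl group of an irreducible root system with simple roots $B$. They attach to each $\beta\in B$ a family of geodesic tubes in the direction of the fundamental coweight $\omega_\beta^\vee$. They show that some tube of type $\beta$ has a generator $w_\beta$ which is \emph{straight}, meaning that $\ell(w_\beta^k)=k\ell(w_\beta)$ for all $k\geq1$ \cite[Theorem 1.3]{KY}. The definitions are recalled in Section~\ref{S:affine}.

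\begin{iconjecture}[{\cite{KM}, \cite[Conjecture 1.2]{KY}}]\label{conj}
With $\mathbb T_\beta=\{w_\beta^k:k\geq0\}$, we have $\Alt(W)=\prod_{\beta\in B}P_{\mathbb T_\beta}$ in $(H[[u]]^\times)^{\rm ab}$.
\end{iconjecture}

The conjecture is proved in \cite{KM} in rank two and in \cite[Theorem 1.4]{KY} for types $\widetilde A_n$ and $\widetilde C_n$. Both papers construct explicit length-preserving factorizations of $W$, one type at a time. To our knowledge the remaining types were open. Our first theorem treats all types at once, and it does not use the quadratic relations of $H$.

\begin{itheorem}\label{main1}
Let $W$ be an irreducible affine Weyl group, and let $R$ and $(e_s)$ be arbitrary. For any choice of the straight generators $w_\beta$,
\[
\Alt(W)=\prod_{\beta\in B}\bigl(1-e_{w_\beta}u^{\ell(w_\beta)}\bigr)^{-1}
\qquad\text{in}\quad (R[[u]]^\times)^{\rm ab}.
\]
In particular, Conjecture~\ref{conj} holds in every type.
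\end{itheorem}

The left side makes sense for any Coxeter group, and so does the notion of a tube. For a straight element $w\neq1$, let $\cT(w)$ be the convex hull of the chambers $w^k$, $k\in\ZZ$, in the Coxeter complex. Let $\Omega(w)$ be the group of elements of $W$ that commute with $w$ and stabilize $\cT(w)$. We call $w$ \emph{prime} if $\Omega(w)=\langle w\rangle$. We write $[w]$ for the class of $w$ under the cyclic shifts $xy\mapsto yx$, where $\ell(xy)=\ell(x)+\ell(y)$. Straightness, primality and the support $\supp w\subseteq S$ depend only on $[w]$. (By a theorem of Marquis \cite{Ma}, which we do not need, $[w]$ is the set of all straight conjugates of $w$.)

\begin{itheorem}\label{main2}
Let $W$ be any infinite Coxeter group and let $R=M_r(\CC)$. Then
\[
\prod_{I\subseteq S}(\det P_{W_I})^{(-1)^{|S\smallsetminus I|}}
=\prod_{\substack{[w]\ \mathrm{prime}\\ \supp w=S}}\det\bigl(1-e_wu^{\ell(w)}\bigr)^{-1}.
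\]
\end{itheorem}

If $W$ is irreducible and affine, the prime classes are exactly the $[w_\beta]$. If $W$ is irreducible and not affine, a straight class of full support is prime exactly when it is not a proper power of a straight class. For non-affine $W$ we prove the identity only for determinants, and not in the abelian quotient.

Taking the product over all parabolic subgroups gives an Euler product for $P_W$ itself. Call $J\subseteq S$ \emph{spherical} if $W_J$ is finite, and put $c_J=\sum(-1)^{|J'\smallsetminus J|}$, summed over the spherical $J'\supseteq J$.

\begin{icorollary}\label{main3}
For any Coxeter group $W$ and $R=M_r(\CC)$,
\[
\det P_W=\prod_{J\ \mathrm{spherical}}(\det P_{W_J})^{c_J}
\prod_{[w]\ \mathrm{prime}}\det\bigl(1-e_wu^{\ell(w)}\bigr)^{-1}.
\]
\end{icorollary}

When $W$ is a free product of groups of order two, acting on the vertices of a regular graph with a proper edge coloring, this is Ihara's formula. For buildings we obtain the following identity, whose terms are defined in Section~\ref{S:zeta}.

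\begin{icorollary}[Zeta identity]\label{main4}
Let $X$ be a finite quotient of a regular building with infinite Weyl group $W$. Then
\[
\prod_{\substack{[w]\ \mathrm{prime}\\ \supp w=S}}Z_X^{(w)}(u)
=\prod_{I\subseteq S}\det\bigl(P_{W_I}\mid\CC(\Ch(X))\bigr)^{(-1)^{|S\smallsetminus I|}}.
\]
In particular, the zeta identity \cite[Corollary 1.6]{KY} holds for split, simple, simply connected groups of every type.
\end{icorollary}

We prove Theorem~\ref{main1} by computing the torsion of one complex in two ways. Torsion was brought to Ihara's formula by Hoffman \cite{Ho}, following Bass \cite{Ba}. Kang and Yu \cite{KY2} recently developed that idea to prove a different identity, for the standard $L$-function of $\mathrm{PGL}_n$. Our complex is modeled on the Bj\"orner--Ziegler stratification \cite{BZ} of the complement of a complexified arrangement, and it contains a version of the Salvetti complex \cite{Sa}. The series $P_{W_I}$ enter as Varchenko matrices \cite{Va} with noncommuting weights. Related in spirit are Fried's formula for torsion in terms of closed geodesics \cite{Fr}, and the alternating product formula of Denef and Loeser for finite reflection groups \cite{DL}. Theorem~\ref{main2} needs two further ingredients, a trace formula and a congruence argument.

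Section~\ref{S:torsion} collects the facts about torsion that we use. Section~\ref{S:complex} constructs the complex, and Section~\ref{S:affine} deduces Theorem~\ref{main1}. Section~\ref{S:general} proves Theorem~\ref{main2} and Corollary~\ref{main3}, and Section~\ref{S:zeta} proves Corollary~\ref{main4}. Standard facts on Coxeter complexes and buildings can be found in \cite{AB}.

\section{Poincar\'e Series and Torsion}\label{S:torsion}

It suffices to prove Theorem~\ref{main1} when $R$ is the integral group ring of the Artin group of $(W,S)$, since this ring maps to every other $R$. So from now on $R$ is an integral group ring or $M_r(\CC)$. In both cases every element of $R$ is a finite sum of units. Put $\Lambda=R[[u]]$.

\subsection{Abelian quotients and $K_1$}

Let $\widetilde K_1(\Lambda)=K_1(\Lambda)/K_1(R)$, and write $[f]$ for the class of an invertible matrix $f$ over $\Lambda$. Let $N$ be the subgroup of $1+u\Lambda$ generated by the elements $(1+ab)(1+ba)^{-1}$ with $a\in\Lambda$ and $b\in u\Lambda$. By a theorem of Sheiham \cite[Main Theorem and \S3]{Sh}, the map $f\mapsto[f]$ induces an isomorphism
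\[
(1+u\Lambda)/N\longrightarrow\widetilde K_1(\Lambda).
\]
For commutative $R$ we have $N=1$, and the inverse is $[f]\mapsto\det f/\det f(0)$. For $R=M_r(\CC)$ the same formula defines a homomorphism $\widetilde K_1(\Lambda)\to1+u\CC[[u]]$.

\begin{lemma}\label{L:ab}
If $f\in1+u\Lambda$ and $[f]=1$, then $f$ is trivial in $(\Lambda^\times)^{\rm ab}$.
\end{lemma}

\begin{proof}
We must show that $1+ab$ and $1+ba$ agree in $(\Lambda^\times)^{\rm ab}$ for $a\in\Lambda$ and $b\in u\Lambda$. The element $a$ is a finite sum of units, and we use induction on their number. Write $a=a_1+a_2$ with $a_1$ a unit, and put $b'=b(1+a_2b)^{-1}=(1+ba_2)^{-1}b$. Then
\[
1+ab=(1+a_1b')(1+a_2b),\qquad 1+ba=(1+ba_2)(1+b'a_1).
\]
The factors $1+a_1b'$ and $1+b'a_1$ are conjugate by $a_1$, and the other two agree by induction.
\end{proof}

\subsection{Torsion}

By a \emph{complex} we mean a bounded chain complex of free left $\Lambda$-modules with given finite bases. It is \emph{constant} if its differentials have matrices over $R$. A complex that is acyclic modulo $u$ is acyclic. Indeed, if $h$ lifts a contraction of the reduction, then $\partial h+h\partial$ is a null-homotopic automorphism.

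For an acyclic complex $K$, let $\tau(K)\in\widetilde K_1(\Lambda)$ be the image of its Whitehead torsion. We normalize it so that $f:\Lambda\to\Lambda$, in degrees $1$ and $0$, has torsion $[f]$. Torsion commutes with ring homomorphisms and has the following standard properties \cite{Mi}.
\begin{enumerate}
\item[(T1)] A change of basis over $R$ does not affect $\tau$, and a constant acyclic complex has $\tau=1$.
\item[(T2)] If $K$ is filtered by subcomplexes spanned by basis elements, with acyclic graded pieces, then $\tau(K)$ is the product of the torsions of these pieces.
\item[(T3)] If $f:K\to K'$ is an isomorphism of acyclic complexes, then $\tau(K')=\tau(K)\prod_i[f_i]^{(-1)^i}$.
\end{enumerate}

\section{The Complex of Faces and Directions}\label{S:complex}

This section rewrites an alternating product of Poincar\'e series as a product over directions.

\subsection{Setting}\label{ss:setting}

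We identify chambers with elements of $W$ and put
\[
d(C,C')=\ell(C^{-1}C'),\qquad
\sigma(C,C')=e_{C^{-1}C'}u^{d(C,C')},\qquad
\sigma^-(C,C')=(-1)^{d(C,C')}\sigma(C,C').
\]
These functions are $W$-invariant. If no wall separates both $C$ from $C'$ and $C'$ from $C''$, then
\begin{equation}\label{E:mult}
\sigma(C,C')\sigma(C',C'')=\sigma(C,C''),
\end{equation}
and likewise for $\sigma^-$. We consider a convex set of chambers $\cD$, a group $\Gamma\subseteq W$ stabilizing it, and a character $\chi$ of $\Gamma$, in one of two situations.
\begin{enumerate}
\item[(I)] $W$ is irreducible and affine, $\cD$ consists of all chambers, $\Gamma=W$ and $\chi=1$.
\item[(II)] $W$ is irreducible and infinite, $\cD$ is finite and nonempty, $\Gamma$ is finite cyclic, $R=M_r(\CC)$, and $\chi:\Gamma\to\CC^\times$ is arbitrary.
\end{enumerate}

In both situations we realize the chambers of $\cD$ as open simplices in an affine space $\cA$ of dimension $n=|S|-1$. The group $\Gamma$ will act by affine maps, and the union $|\cD|$ of the closed simplices will be convex. In (I) we take the apartment. In (II), the closed chambers of $\cD$ form a convex polyhedral cone inside the Tits cone. The Tits cone contains no line. Indeed, all but finitely many roots would vanish on such a line, whereas infinitely many roots lie outside each proper parabolic subsystem \cite[Proposition 4.2]{De}. By averaging, some $\Gamma$-invariant linear form is therefore positive on the nonzero points of our cone. We take for $\cA$ the hyperplane where this form equals $1$.

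In this section a \emph{wall} is a hyperplane spanned by a codimension one face of a chamber of $\cD$. A \emph{face} is an open simplex of $|\cD|$, or the empty face of dimension $-1$. We write $A'\leq A$ if $A'$ is a face of $A$. We orient faces by ordering the types of their vertices. The incidence numbers $[A:A']$ are then $\Gamma$-invariant, and adjacent chambers give opposite orientations of $\cA$. For a vertex $A$ we put $[A:\emptyset]=1$.

For a face $A$ and $C'\in\cD$, let $AC'\in\cD$ be the chamber with face $A$ that is nearest to $C'$. The gate property and \eqref{E:mult} give
\begin{equation}\label{E:gate}
\sigma(C,C')=\sigma(C,AC')\,\sigma(AC',C')\qquad\text{for all } C\geq A.
\end{equation}

If $\Gamma$ acts freely on a set $X$ with finitely many orbits, let $\Lambda[X]$ be the left $\Lambda$-module generated by $X$ subject to $gx=\chi(g)x$ for $g\in\Gamma$. Orbit representatives form a basis, and by (T1) their choice is immaterial. All infinite sums below converge $u$-adically.

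\subsection{The complex of faces}

For $-1\leq i\leq n$, let $X_i$ be the set of pairs $(A,C)$ with $\dim A=i$ and $A\leq C\in\cD$. We identify $X_{-1}$ with $\cD$. Put $Y_i=\Lambda[X_i]$ and define $\cV_i:Y_i\to Y_i$ by
\[
\cV_i(A,C)=\sum_{A\leq C'\in\cD}\sigma(C,C')\,(A,C').
\]
This map is the identity modulo $u$, so we may put
\[
\Delta=\prod_{i=-1}^n[\cV_i]^{(-1)^i}\in\widetilde K_1(\Lambda).
\]
In situation (I), $\cV_i$ is the diagonal matrix with entries $P_{W_I}$, $|S\smallsetminus I|=i+1$. Hence
\begin{equation}\label{E:DeltaAlt}
\Delta=[\Alt(W)]^{-1}\qquad\text{in situation (I)}.
\end{equation}
Define $\partial:Y_i\to Y_{i-1}$ by
\[
\partial(A,C)=\sum_{A'}[A:A']\sum_{\substack{A'\leq C'\in\cD\\ AC'=C}}\sigma(C,C')\,(A',C').
\]

\begin{lemma}\label{L:Y}
$(Y,\partial)$ is an acyclic complex, and $\tau(Y)=\Delta$.
\end{lemma}

\begin{proof}
Let $\partial_0(A,C)=\sum_{A'}[A:A'](A',C)$. Then $(Y,\partial_0)$ is a direct sum of augmented chain complexes of closed simplices, so it is constant and acyclic. By \eqref{E:gate},
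\[
\partial\cV_i(A,C)=\sum_{A'}[A:A']\sum_{A'\leq C'\in\cD}\sigma(C,C')\,(A',C')=\cV_{i-1}\partial_0(A,C).
\]
Thus $\cV$ is an isomorphism from $(Y,\partial_0)$ to $(Y,\partial)$. Apply (T1) and (T3).
\end{proof}

\subsection{Adding directions}

Let $V$ be the space of translations of $\cA$. The linear hyperplanes parallel to walls are finite in number and meet only in $0$. They cut $V$ into relatively open cones, including $0$, which we call \emph{directions}. Write $C\leq_FC'$ if, for every wall separating $C$ from $C'$, the direction $F$ points strictly to the side of $C'$. By \eqref{E:mult}, $\sigma$ and $\sigma^-$ are multiplicative along chains for $\leq_F$.

Let $A$ be a nonempty face and $F$ a direction. The pair $(A,F)$ is \emph{admissible} if, for $x\in A$, $y\in F$ and small $t>0$, the point $x+ty$ lies in a chamber of $\cD$. We denote this chamber by $AF$. Equivalently, each wall containing $A$ is transverse to $F$, and $F$ points inward when that wall bounds $|\cD|$. So admissibility is preserved when $A$ or $F$ is replaced by a larger face or direction. For admissible pairs we have
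\[
AF\leq_FA'F\quad\text{if } A'\leq A,\qquad\qquad AF'=AF\quad\text{if } F'\subseteq\overline F.
\]

The group $\Gamma$ acts freely on admissible pairs, with finitely many orbits. We form the associated module, regarding $(A,F)$ as the oriented cell $A\times F$. Reversing the orientation of $F$ changes the sign of the generator. Give $(A,F)$ the degree $\dim A+\dim F-n$, and put
\begin{equation}\label{E:diff}
\partial(A,F)=\sum_{A'}[A:A']\,\sigma^-(AF,A'F)\,(A',F)+(-1)^{\dim A}\sum_{F'}[F:F']\,(A,F'),
\end{equation}
where inadmissible pairs are omitted. The properties just listed give $\partial^2=0$.

We now adjoin $Y_{-1}=\Lambda[\cD]$ in degree $-1$. Choose points $p_E\in E$, for $E\in\cD$, equivariantly under $\Gamma$ and outside the countably many sets $A+F$ of dimension less than $n$. For an admissible pair of degree $0$, put
\[
\varepsilon(A,F)=\sum_{E\in\cD:\ p_E\in A+F}\pm\,\sigma^-(AF,E)\,E.
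\]
The sign is $+$ exactly when the addition map $A\times F\to\cA$ carries the product orientation to that of $E$. Put $\varepsilon=0$ in other degrees.

\begin{lemma}\label{L:eps}
We have $\varepsilon\partial=0$.
\end{lemma}

\begin{proof}
Let $(A,F)$ have degree $1$, and fix $E$. The set
\[
\{(x,y)\in\overline A\times\overline F:x+y=p_E\}
\]
is compact and convex. By the choice of $p_E$, it is either empty or a segment whose ends lie transversally in two codimension one faces of $A\times F$. In the second case these two faces are admissible, since an initial piece of the open segment from $x$ to $p_E$ lies in a chamber of $\cD$. They are the only terms of $\partial(A,F)$ that contribute to $E$, and they do so with opposite signs.

Each of the two contributions has weight $\sigma^-(AF,E)$. For a face $(A,F')$ this holds because $AF'=AF$. For a face $(A',F)$ it holds because $p_E\in A'+F$ gives $AF\leq_FA'F\leq_FE$. So they cancel.
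\end{proof}

Let $K$ be the resulting complex. It is spanned by the admissible pairs and $Y_{-1}$, and its differential is $\partial+\varepsilon$.

\begin{proposition}\label{P:K}
The complex $K$ is acyclic, and $\tau(K)=\Delta$.
\end{proposition}

\begin{proof}
For $\emptyset\neq A\leq C$, the directions $F$ with $AF=C$ partition a nonempty open convex cone $O(A,C)\subseteq V$. Define $\iota:Y\to K$ to be the identity on $Y_{-1}$, and put
\[
\iota(A,C)=\sum_{F\subseteq O(A,C),\ \dim F=n}(A,F),
\]
where each $F$ is oriented like $C$.

We check that $\iota$ is a chain map. The second sum in \eqref{E:diff} vanishes on $\iota(A,C)$, which is the fundamental cycle of the open cone. In the first sum, group the directions according to $C'=A'F$. The chambers $C'$ that occur are those with $C'\geq A'$ and $AC'=C$. The orientations of $C$ and $C'$ differ by $(-1)^{d(C,C')}$, which turns $\sigma^-$ into $\sigma$. This gives $\partial\iota=\iota\partial$ in positive degrees. If $A$ is a vertex, then $p_E\in A+O(A,C)$ exactly when $AE=C$. The same comparison of orientations gives
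\[
\varepsilon\iota(A,C)=\sum_{AE=C}\sigma(C,E)\,E=\partial(A,C).
\]

The image under $\iota$ of the basis of $Y$ is part of a basis of $K$, obtained from the given one by an integral change. Filter $K/\iota Y$ by $\dim A$. The graded pieces are direct sums, over orbits of pairs $(A,C)$, of the cellular Borel--Moore complex of $O(A,C)$ modulo its fundamental cycle. Since $O(A,C)$ is homeomorphic to $\RR^n$, these complexes are constant and acyclic. Now (T1), (T2) and Lemma~\ref{L:Y} give the result.
\end{proof}

\subsection{The product over directions}

For a direction $F\neq0$, let $K_F$ be spanned by the admissible pairs whose direction lies in the $\Gamma$-orbit of $F$. Its differential is the first sum in \eqref{E:diff}.

\begin{proposition}\label{P:rows}
Each $K_F$ is acyclic modulo $u$, and $\Delta=\prod_F\tau(K_F)$, where $F$ runs over the $\Gamma$-orbits of nonzero directions.
\end{proposition}

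\begin{proof}
Modulo $u$, the differential of $K_F$ preserves the chamber $AF$. Fix a chamber $C$, and let $I$ be the set of walls of $C$ for which $F$ points strictly to the side of $C$. Since $C$ is a bounded simplex and $F\neq0$, the set $I$ is nonempty and omits at least one wall of $C$. A face $A\leq C$ satisfies $AF=C$ exactly when the walls of $C$ containing $A$ all belong to $I$. These faces form a Boolean lattice of positive rank, so they span an acyclic complex.

Now filter $K$ by $\dim F$, with $Y_{-1}$ in the bottom step. That step is the constant isomorphism $(C,0)\mapsto C$. The other graded pieces are direct sums of the $K_F$. Apply (T2) and Proposition~\ref{P:K}.
\end{proof}

\begin{corollary}\label{C:finite}
In situation {\rm(II)} we have $\Delta=1$.
\end{corollary}

\begin{proof}
There are finitely many walls. Let $h(A,F)$ be the number of walls for which $F$ points strictly to the side of $AF$. This function is $\Gamma$-invariant, and $h(A',F)-h(A,F)=d(AF,A'F)$ for $A'\leq A$. Filtering $K_F$ by $h$ therefore gives constant graded pieces. Their sum agrees with $K_F$ modulo $u$, so they are acyclic. Hence $\tau(K_F)=1$.
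\end{proof}

\section{Results for Affine Weyl Groups}\label{S:affine}

We now compute $\tau(K_F)$ in situation (I). Write $W=Q\rtimes W^f$, where $Q$ is the coroot lattice and $W^f$ is the finite Weyl group.

\subsection{Geodesic tubes}\label{ss:tubes}

Let $F$ be a direction of dimension $k\geq1$. Up to the action of $W^f$, it is spanned by the $\omega_\beta^\vee$ with $\beta\notin J$, for a unique proper subset $J$ of $B$. Its stabilizer is then $Q\rtimes W_J^f$, and the linear parts of this group fix $F$ pointwise. The walls parallel to $F$ are those of the affine Weyl group $Q_J\rtimes W_J^f$ of the subsystem spanned by $J$. This normal subgroup of the stabilizer permutes the components of their complement simply transitively.

Each component has the form $\cT=\RR^k\times D$, where $D$ is an open bounded convex polytope. The stabilizer $\Omega$ of the pair $(F,\cT)$ maps isomorphically onto
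\begin{equation}\label{E:Omega}
(Q\rtimes W_J^f)/(Q_J\rtimes W_J^f)=Q/Q_J\simeq\ZZ^k.
\end{equation}
When $k=1$ and $F$ is conjugate to the ray through $\omega_\beta^\vee$, the pair $(F,\cT)$ is a \emph{geodesic tube of type $\beta$} in the sense of \cite{KY}. The generator of $\Omega$ that moves points in the direction $F$ is its \emph{canonical generator}. It is called a \emph{straight generator} if it is straight.

For the rest of this section, $\cT$ is the component containing the fundamental alcove $C_0$.

\begin{lemma}\label{L:gen}
Let $w$ be a straight generator of some geodesic tube with direction $F$. Then $w$ generates the stabilizer $\Omega$ of $(F,\cT)$, and $C_0\leq_FwC_0$.
\end{lemma}

\begin{proof}
Some positive power $w^m$ is the translation by a vector in $F$. By straightness, each wall separating $C_0$ from $wC_0$ also separates $C_0$ from $w^mC_0$. Hence $C_0\leq_FwC_0$, and so $wC_0\subseteq\cT$ and $w\in\Omega$. The image of $w$ generates the quotient \eqref{E:Omega}, so $w$ generates $\Omega$.
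\end{proof}

\subsection{The torsion of a direction}

\begin{proposition}\label{P:torus}
If $\dim F\geq2$, then $\tau(K_F)=1$. If $\dim F=1$ and $w$ is a straight generator of a tube with direction $F$, then $\tau(K_F)=[1-e_wu^{\ell(w)}]$.
\end{proposition}

\begin{proof}
The pair $(A,F)$ is admissible exactly when $A$ lies in no wall parallel to $F$. So $K_F$ is spanned by the faces $A\subseteq\cT$ modulo $\Omega$, with $A$ in degree $\dim A+k-n$.

\textbf{Step 1: reduction to a commutative ring.}
Any finite set of chambers in $\cT$ has an upper bound for $\leq_F$, namely the translate of $C_0$ by a large multiple of a vector in $F\cap Q$. For chambers $C,C'$ in $\cT$, choose an upper bound $E$ and put
\[
\theta(C,C')=e_{C^{-1}E}\,e_{C'^{-1}E}^{-1}\in R^\times,\qquad b(C,C')=d(C,E)-d(C',E).
\]
Any two choices of $E$ have a common upper bound, so these do not depend on $E$. They are $\Omega$-invariant cocycles. If $C\leq_FC'$, then $\sigma^-(C,C')=\theta(C,C')(-u)^{b(C,C')}$. Moreover $\theta(\omega)=\theta(C_0,\omega C_0)$ and $b(\omega)=b(C_0,\omega C_0)$ are homomorphisms on $\Omega$.

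In terms of the generators $A^*=\theta(C_0,AF)A$, we have
\begin{equation}\label{E:comm}
\partial A^*=\sum_{A'\subseteq\cT}[A:A'](-u)^{b(AF,A'F)}A'^*,\qquad(\omega A)^*=\theta(\omega)A^*.
\end{equation}
Let $K'$ be the free complex over $\ZZ[\Omega][[u]]$ spanned by the faces in $\cT$, with $\Omega$ acting naturally and the differential given by \eqref{E:comm}. As in Proposition~\ref{P:rows}, it is acyclic modulo $u$. By (T1), $\tau(K_F)$ is the image of $\tau(K')\in1+u\ZZ[\Omega][[u]]$ under $\theta$.

\textbf{Step 2: computation over the fraction field.}
Let $L$ be the relative cellular chain complex of $(\overline\cT,\partial\cT)$, shifted by $k-n$. It is a finite free complex over $\ZZ[\Omega]$. Since $\cT=\RR^k\times D$, its only homology is $\ZZ$ in degree $0$. An element $\omega$ acts on this homology by its effect on the orientation of $D$, which is $(-1)^{\ell(\omega)}=(-1)^{b(\omega)}$. So if $\omega_1,\dots,\omega_k$ is a basis of $\Omega$, then $L$ is homotopy equivalent to the Koszul complex of the elements $1-(-1)^{b(\omega_i)}\omega_i$. The torsion of this equivalence has determinant in $\ZZ[\Omega]^\times=\pm\Omega$.

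Let $\mathbb F$ be the fraction field of $\ZZ[\Omega][[u]]$. Multiply each generator $A^*$ by $(-u)^{b(C_0,AF)}$. This identifies $\mathbb F\otimes K'$ with the base change of $L$ along $\omega\mapsto(-u)^{b(\omega)}\omega$. Therefore, up to a factor $\pm u^a\omega$ with $a\in\ZZ$ and $\omega\in\Omega$, the element $\tau(K')$ is the torsion over $\mathbb F$ of the Koszul complex of the nonzero elements $1-u^{b(\omega_i)}\omega_i$.

If $k\geq2$, this Koszul complex is the mapping cone of an endomorphism of an acyclic complex, so its torsion is $\pm1$. If $k=1$, Lemma~\ref{L:gen} lets us take $\omega_1=w$, with $\theta(w)=e_w$ and $b(w)=\ell(w)>0$. The torsion is then $1-u^{\ell(w)}w$. In both cases the factor $\pm u^a\omega$ is forced by the condition that $\tau(K')$ have constant term $1$. Thus $\tau(K')=1$ or $\tau(K')=1-u^{\ell(w)}w$, respectively.
\end{proof}

\subsection{The proof of Theorem~\ref{main1}}

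The orbits of one-dimensional directions are indexed by $B$. By \eqref{E:DeltaAlt} and Propositions~\ref{P:rows} and~\ref{P:torus},
\[
[\Alt(W)]^{-1}=\prod_{\beta\in B}\bigl[1-e_{w_\beta}u^{\ell(w_\beta)}\bigr]\qquad\text{in}\quad\widetilde K_1(\Lambda).
\]
Lemma~\ref{L:ab} gives the same identity in $(\Lambda^\times)^{\rm ab}$. Finally, straightness gives $P_{\mathbb T_\beta}=(1-e_{w_\beta}u^{\ell(w_\beta)})^{-1}$, so Conjecture~\ref{conj} follows.\qed

\section{Results for Arbitrary Coxeter Groups}\label{S:general}

In this section $R=M_r(\CC)$, and walls are those of the whole Coxeter complex. We expand $\log\det\Alt(W)$ over cyclic classes of positive braids and show that only straight classes contribute. We write $D_L(x)$ and $D_R(x)$ for the left and right descent sets of $x\in W$, which are spherical. For spherical $J$, we write $w_J$ for the longest element of $W_J$.

\subsection{Cyclic classes}

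Let $M$ be the Artin monoid of $(W,S)$. We write $\bar g\in W$ for the image of $g\in M$, and $\bx\in M$ for the reduced lift of $x\in W$. The \emph{cyclic class} $\cl g$ is the class of $g$ under the equivalence relation generated by $g_1g_2\sim g_2g_1$. A cyclic class $\gamma=\cl g$ has a length $\ell(\gamma)$, a support, powers $\gamma^k=\cl{g^k}$, and a trace $\tr\gamma$, namely that of the image of $g$ in $R$. We extend $\cl{\,\cdot\,}$ linearly to the completed monoid algebra $\QQ[[M]]$.

Put $\bP=\sum_{x\in W}\bx$, and define numbers $a_\gamma$ by
\[
\cl{\log\bP}=\sum_{\gamma\neq1}\frac{a_\gamma}{\ell(\gamma)}\,\gamma.
\]
The terms with support in $I$ make up the corresponding series for $W_I$. So inclusion and exclusion give
\begin{equation}\label{E:log}
\log\det\Alt(W)=\sum_{\supp\gamma=S}\frac{a_\gamma}{\ell(\gamma)}\,(\tr\gamma)\,u^{\ell(\gamma)}.
\end{equation}
We call a class $\cl g\neq1$ \emph{elliptic} if $\bar g$ has finite order, \emph{straight} if $g=\bw$ for a straight $w$, and \emph{crooked} otherwise. The straight classes correspond to the classes $[w]$ of the introduction.

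The next lemma is a form of the classical Gauss congruence.

\begin{lemma}\label{L:gauss}
The $a_\gamma$ are integers. If $p$ is an odd prime dividing $\ell(\delta)$, then $a_\delta\equiv\sum_{\gamma^p=\delta}a_\gamma\pmod p$.
\end{lemma}

\begin{proof}
We have $\log\bP=\sum_k\frac{(-1)^{k-1}}k\sum\bx_1\cdots\bx_k$, with all $x_i\neq1$. Every sequence $(x_1,\dots,x_k)$ is a repetition of a unique primitive one. Let $c$ run over the primitive sequences up to rotation, and let $k(c)$ be the number of terms of $c$ and $\cl c$ the class of their product. Then
\[
a_\delta=\sum_{(c,j):\ \cl c^j=\delta}(-1)^{jk(c)-1}\,\ell(\cl c).
\]
If $p\nmid j$, then $p$ divides $\ell(\cl c)$. The terms with $p\mid j$ add up to $\sum_{\gamma^p=\delta}a_\gamma$, because $p$ is odd.
\end{proof}

\subsection{Elliptic classes}

\begin{proposition}\label{P:elliptic}
If $W$ is irreducible and infinite, the elliptic classes contribute zero in total to \eqref{E:log}.
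\end{proposition}

\begin{proof}
A \emph{loop} is a sequence of chambers $(C_0,\dots,C_k)$, $k\geq1$, with consecutive terms distinct. Its \emph{holonomy} is $C_kC_0^{-1}$, and its \emph{weight} is
\[
\tfrac{(-1)^{k-1}}k\tr\bigl(\sigma(C_0,C_1)\cdots\sigma(C_{k-1},C_k)\bigr).
\]
Call the loop \emph{full} if its chambers have no common nonempty face. The contribution in question is the sum of the weights of the $W$-orbits of full loops whose holonomy has finite order.

Fix $w$ of finite order and a finite $w$-stable convex set $\cD$. Apply situation (II) with $\Gamma=\langle w\rangle$. For $z\in\Gamma$, let $T_i(z)$ be the sum of the weights of the loops in $\cD$ with holonomy $z$, each counted once for every common $i$-dimensional face of its chambers. Expanding the logarithm gives
\[
\log\det\cV_i=|\Gamma|^{-1}\sum_{z\in\Gamma}\chi(z)T_i(z).
\]
Corollary~\ref{C:finite} holds for every $\chi$, so $\sum_{i\geq-1}(-1)^iT_i(w)=0$. The common faces of the chambers of a loop form a Boolean lattice, which has rank zero exactly when the loop is full. Hence the full loops in $\cD$ with holonomy $w$ have total weight zero.

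Define the \emph{hull} of a loop with holonomy $w$ to be the convex hull of all the chambers $w^jC_i$. It is finite and $w$-stable. By induction on the size of $\cD$, the full loops with holonomy $w$ and hull exactly $\cD$ have total weight zero. The stabilizer of the pair $(w,\cD)$ in $W$ is finite and acts freely on these loops. Summing over the $W$-orbits of pairs $(w,\cD)$ proves the proposition.
\end{proof}

\subsection{A trace formula}

Let $w\in W$ and let $C$ be a chamber. If a wall $m$ has an infinite orbit under $\langle w\rangle$, the side of $m$ containing $w^jC$ is constant for $j\gg0$ and for $j\ll0$. This is because only finitely many walls separate $C$ from $wC$. For the same reason, the two limiting sides do not depend on $C$. If they differ, $m$ is called \emph{$w$-essential}; compare the odd roots of \cite{Kr}. We then put $\sgn_m(C')=1$ if $C'$ lies on the side of $w^jC$ for $j\gg0$, and $\sgn_m(C')=-1$ otherwise. Define
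\[
b_w(C,C')=\tfrac12\sum_{m\ \text{essential}}\bigl(\sgn_m(C')-\sgn_m(C)\bigr),\qquad\nu(w)=b_w(C,wC).
\]
The function $b_w$ is a cocycle, and $b_{zwz^{-1}}(zC,zC')=b_w(C,C')$. Each $\langle w\rangle$-orbit of essential walls contributes $1$ to $\nu(w)$. So $\nu(w)$ is the number of these orbits, and $\nu$ is a class function with $\nu(w^k)=k\nu(w)$ for $k\geq1$.

The walls separating $1$ from $w^k$ lie in the finitely many orbits of the walls separating $1$ from $w$. An essential orbit contains $k+O(1)$ of them, and any other orbit contains $O(1)$. Thus $\ell(w^k)=k\nu(w)+O(1)$. Consequently $\nu(w)>0$ exactly when $w$ has infinite order, and $w$ is straight exactly when $\ell(w)=\nu(w)$.

Put $\nu(\cl g)=\nu(\bar g)$, and put $h_J(x)=b_x(1,w_J)$ for spherical $J$. The following formula is in the spirit of the first order Euler characteristic of \cite{GN}.

\begin{proposition}\label{P:trace}
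For every cyclic class $\gamma\neq1$,
\[
\frac{\nu(\gamma)}{\ell(\gamma)}\,a_\gamma=\frac12\sum_{x\in W:\ \cl\bx=\gamma}
\Bigl(\sum_{J\subseteq D_R(x)}(-1)^{|J|}h_J(x)-\sum_{J\subseteq D_L(x)}(-1)^{|J|}h_J(x)\Bigr).
\]
In particular, a non-elliptic class $\gamma$ has $a_\gamma=0$ unless it contains a reduced lift $\bx$.
\end{proposition}

\begin{proof}
Let a function $f$ on $W$ act on $\QQ[[M]]$ by $f\cdot g=f(\bar g)g$. Define a bilinear pairing by
\[
(g\mid g')=b_{\overline{gg'}}(1,\bar g)\,\cl{gg'}.
\]
The cocycle property gives
\[
\sum_{i=1}^k(g_i\mid g_{i+1}\cdots g_kg_1\cdots g_{i-1})=\cl{\nu\cdot(g_1\cdots g_k)}.
\]
Hence $\cl{\nu\cdot(\bP-1)^k}=k\,(\bP-1\mid(\bP-1)^{k-1})$. Since $(1\mid g')=0$, summing over $k$ yields
\begin{equation}\label{E:pair}
\cl{\nu\cdot\log\bP}=(\bP\mid\bP^{-1}).
\end{equation}

For spherical $J$, put $\bP_J=\sum_{x\in W_J}\bx$ and $Q_J=\bw_J\bP_J^{-1}=\bP_J^{-1}\bw_J$. The parabolic coset decompositions give
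\[
Q_J\bP=\sum_{J\subseteq D_L(x)}\bx,\qquad\bP Q_J=\sum_{J\subseteq D_R(x)}\bx,\qquad\text{and so}\qquad\bP^{-1}=\sum_J(-1)^{|J|}Q_J.
\]

Let $g\in M$, let $g'$ have support in $J$, and put $w=\overline{gg'}$. For a chamber $C$ we have $b_w(C,Cw_J)=-\sum_m\sgn_m(C)$, summed over the essential walls that cut the residue $CW_J$. The chambers $\bar g$ and $w$ lie in the same residue of type $J$. Therefore
\[
2b_w(\bar g,w)=b_w(\bar g,\bar gw_J)-b_w(w,ww_J)=h_J(\overline{g'g})-h_J(\overline{gg'}).
\]
Since $b_w(1,\bar g)=\nu(w)-b_w(\bar g,w)$, we obtain
\[
(\bP\mid Q_J)=\cl{\nu\cdot(\bP Q_J)}+\tfrac12\cl{h_J\cdot(\bP Q_J)}-\tfrac12\cl{h_J\cdot(Q_J\bP)}.
\]
Multiply by $(-1)^{|J|}$ and sum over $J$. The first terms add up to $\cl{\nu\cdot1}=0$. By \eqref{E:pair}, the rest is the stated formula.
\end{proof}

\subsection{Crooked classes}

By Proposition~\ref{P:trace}, a crooked class can contribute only if it contains a reduced lift. We show that its high powers do not, and then descend by Lemma~\ref{L:gauss}.

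\begin{lemma}\label{L:returns}
There is a function $\kappa$ from cyclic classes $\gamma\neq1$ to nonnegative integers such that:
\begin{enumerate}
\item[(a)] $\kappa(\gamma^k)=k\kappa(\gamma)$ for $k\geq1$;
\item[(b)] $\kappa$ is bounded on the classes $\cl\bx$, $x\in W$;
\item[(c)] $\kappa(\gamma)=0$ if and only if $\gamma$ is straight.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that two walls \emph{meet} if their reflections generate a finite group. By Selberg's lemma, $W$ has a torsion-free normal subgroup $W_0$ of finite index $N$. As is well known \cite{DJ}, distinct walls in one $W_0$-orbit do not meet: the product of their reflections is a nontrivial element of $W_0$.

Repeat a word for $g\in M$ to get a bi-infinite gallery. For each of the finitely many $W_0$-orbits of walls, list in order the crossings of walls in that orbit. A \emph{return} is a pair of consecutive entries in one list that cross the same wall. Since $\bar g^N\in W_0$, the pattern of returns repeats after $N\ell(g)$ steps. Let $\kappa(g)$ be the number of returns in one such period.

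A braid move only reorders crossings of distinct walls that meet pairwise, so it changes none of the lists. A cyclic shift translates the gallery and permutes the lists. Thus $\kappa$ depends only on $\cl g$, and (a) is clear. If $g=\bx$, a period consists of $N$ minimal galleries, and every return straddles a junction between two of them. Each list has at most one consecutive pair straddling a given junction. This proves (b).

The class $\cl g$ is straight exactly when the gallery crosses no wall twice, and then $\kappa(g)=0$. Otherwise, choose two crossings of the same wall $m$ that are as close together as possible. A wall $m'$ crossed between them is crossed there exactly once. Then both sides of $m'$ contain chambers on both sides of $m$, so $m'$ meets $m$. Hence $m'$ is not in the $W_0$-orbit of $m$, and the two crossings form a return. This proves (c).
\end{proof}

\begin{proposition}\label{P:crooked}
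The crooked classes contribute zero in total to \eqref{E:log}.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the finite set of crooked classes with full support and a given length. Let $p$ be a large prime and let $\gamma\in\mathcal C$. By Lemma~\ref{L:returns}, $\gamma^p$ contains no reduced lift. It is not elliptic, so $a_{\gamma^p}=0$ by Proposition~\ref{P:trace}. Any class $\gamma'$ with $\gamma'^p=\gamma^p$ has the same length, support, $\nu$ and $\kappa$ as $\gamma$, so it lies in $\mathcal C$.

By Lemma~\ref{L:gauss}, the sum of the $a_{\gamma'}$ over each fiber of the $p$-th power map on $\mathcal C$ is divisible by $p$. If $p>\sum_{\gamma\in\mathcal C}|a_\gamma|$, each of these sums is zero.

The matrices in $R$ attached to the classes of $\mathcal C$ have finitely many eigenvalues in all. For large $p$, distinct eigenvalues have distinct $p$-th powers. Then $\gamma'^p=\gamma^p$ implies that $\gamma'$ and $\gamma$ have the same eigenvalues with multiplicity, so $\tr\gamma'=\tr\gamma$. Hence $\sum_{\gamma\in\mathcal C}a_\gamma\tr\gamma=0$.
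\end{proof}

\subsection{Straight classes}

Let $w\neq1$ be straight. The bi-infinite gallery through the chambers $w^j$ crosses each essential wall once and crosses no other wall. So $\cT=\cT(w)$ consists of the chambers that are not separated from $1$ by a non-essential wall. Order $\cT$ by declaring $c\leq c'$ if $b_w(c,c')=d(c,c')$. The group $\Omega(w)$ preserves this order. For each $c\in\cT$ we have $w^{-j}\leq c\leq w^j$ when $j$ is large.

The elements above a given $c$ form an order ideal in the weak order based at $c$. The weak order is a meet-semilattice \cite[Theorem 3.2.1]{BB}, and finite subsets of $\cT$ are bounded above and below. Hence $\cT$ is a lattice. A finite subgroup of $\Omega(w)$ fixes the join of any of its orbits, so $\Omega(w)$ is torsion-free.

Suppose that $z\in\Omega(w)$ has $w$ as a positive power. It has the same essential walls as $w$, with the same signs. Put $\cT_z=\{c\in\cT:c\leq zc\}$. For $c\in\cT_z$, the element $z_c=c^{-1}zc$ is straight and $\cT(z_c)=c^{-1}\cT$. Any chamber $c'$ with $c\leq c'\leq zc$ or $z^{-1}c\leq c'\leq c$ again lies in $\cT_z$. As $c'$ varies in these intervals, $z_{c'}$ runs over the elements obtained from $z_c$ by one cyclic shift. For the role of cyclic shifts in the affine case, see \cite{HN}.

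\begin{lemma}\label{L:lattice}
With this notation:
\begin{enumerate}
\item[(a)] $\cT_z$ is nonempty;
\item[(b)] if $c<c'$ in $\cT_z$, there is a gallery $c=c_0<c_1<\dots<c_k=c'$ in $\cT_z$ with $c_{i+1}\leq zc_i$ for all $i$;
\item[(c)] the elements $z_c$, $c\in\cT_z$, form exactly one class under cyclic shifts.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $z^k=w$, put $c=1\vee z\vee\dots\vee z^{k-1}$. Since $1\leq z^k$, we have $c\leq zc$.

(b) Suppose that $c'\wedge zc=c$. We claim that $c'\wedge z^jc=c$ for all $j\geq1$. Indeed, by induction
\[
c'\wedge z^{j+1}c\leq zc'\wedge z^{j+1}c=z(c'\wedge z^jc)=zc,
\]
so $c\leq c'\wedge z^{j+1}c\leq c'\wedge zc=c$. But $c'\leq z^jc$ for large $j$, a contradiction. Thus $c'\wedge zc>c$. Let $c_1$ be the first step of a minimal gallery from $c$ to $c'\wedge zc$, and repeat.

(c) The set is closed under cyclic shifts, as noted above. Any $c,c'\in\cT_z$ have an upper bound $z^jc\in\cT_z$, so (b) connects them.
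\end{proof}

\begin{proposition}\label{P:straight}
Suppose that $\Omega(w)$ is cyclic. Then $\gamma=\cl\bw$ is a power of exactly one prime class $\pi$, and $a_\gamma=\ell(\pi)$.
\end{proposition}

\begin{proof}
Let $y$ be the generator of $\Omega(w)$ with $y^k=w$ and $k\geq1$. For $c\in\cT_y\subseteq\cT_w$, the element $y_c$ is straight. It is prime because $\Omega(y_c)\subseteq c^{-1}\Omega(w)c$. By Lemma~\ref{L:lattice}, these elements form a single class $\pi$, and $\pi^k=\gamma$.

Conversely, suppose that $\gamma$ is the $j$-th power of the class of a prime element $x$. Then $x^j=w_c$ for some $c\in\cT_w$. The element $z=cxc^{-1}$ lies in $\Omega(w)$ and satisfies $z^j=w$ and $c\in\cT_z$. Since $c^{-1}yc\in\Omega(x)=\langle x\rangle$, we get $z=y$. So $x=y_c$ belongs to $\pi$.

We turn to $a_\gamma$. For $c,c'\in\cT_w$, we have $w_c=w_{c'}$ exactly when $c'c^{-1}\in\Omega(w)$. So the elements of $\gamma$ are indexed by $\langle y\rangle\backslash\cT_w$, and this set is finite. For straight $x$ we have $\nu(x)=\ell(x)$. Also $h_J(x)=\ell(w_J)$ if $J\subseteq D_L(x)$, and $h_J(x)=-\ell(w_J)$ if $J\subseteq D_R(x)$.

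The map $(c,J)\mapsto(cw_J,J)$ is a bijection from the pairs with $c\in\cT_w$ and $J\subseteq D_L(w_c)$ to the pairs $(c',J)$ with $c'\in\cT_w$ and $J\subseteq D_R(w_{c'})$. The two sums in Proposition~\ref{P:trace} therefore contribute equally, and
\[
a_\gamma=-\sum_{c\in\langle y\rangle\backslash\cT_w}f_c'(1),\qquad\text{where}\quad f_c(t)=\sum_{J\subseteq D_L(w_c)}(-1)^{|J|}t^{\ell(w_J)}.
\]
Note that $f_c(1)=0$. The same bijection gives
\begin{equation}\label{E:mobius}
\sum_{c\in\cT_w,\ c\geq1}t^{b_w(1,c)}f_c(t)
=\sum_{c'\in\cT_w,\ c'\geq1}t^{\ell(c')}\sum_{J\subseteq D_R(w_{c'})\cap D_R(c')}(-1)^{|J|}=1.
\end{equation}
The last equality holds because, for $c'>1$, the final step of a gallery as in Lemma~\ref{L:lattice}(b) lies in both descent sets.

For each $c$, the set of $j\in\ZZ$ with $y^jc\geq1$ differs from $\ZZ_{\geq0}$ by a finite set. Moreover $b_w(1,y^jc)=b_w(1,c)+j\ell(\pi)$. So the left side of \eqref{E:mobius} equals
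\[
\sum_{c\in\langle y\rangle\backslash\cT_w}f_c(t)\Bigl(\frac{t^{b_w(1,c)}}{1-t^{\ell(\pi)}}+\text{a Laurent polynomial}\Bigr).
\]
Letting $t\to1$ gives $a_\gamma/\ell(\pi)=1$.
\end{proof}

\subsection{The proofs of Theorem~\ref{main2} and Corollary~\ref{main3}}

\begin{proof}[Proof of Theorem~\ref{main2}]
We distinguish three cases.

\textbf{$W$ is reducible.} Write $S=S_1\sqcup S_2$ with $S_1$ and $S_2$ nonempty and commuting. Then $P_{W_I}=P_{W_{I\cap S_1}}P_{W_{I\cap S_2}}$, so the left side is $1$. A straight element of full support has the form $w=w_1w_2$, with both factors straight and nontrivial. Then $\cT(w)=\cT(w_1)\times\cT(w_2)$, and $w_1$ lies in $\Omega(w)$ but not in $\langle w\rangle$. So the product on the right is empty.

\textbf{$W$ is irreducible and affine.} Every straight $w\neq1$ has full support, and a positive power of $w$ is the translation by a vector in some direction $F\neq0$. The essential walls are those not parallel to $F$. Hence $\cT(w)$ and $\Omega(w)$ are the region $\cT$ and the group $\Omega\simeq\ZZ^{\dim F}$ of Section~\ref{ss:tubes}. So the prime elements are exactly the straight generators.

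Generators of different types are not conjugate. If $w$ and $w'$ have the same type, some $c\in W$ carries the oriented tube $\cT(w')$ to $\cT(w)$. Then $c\in\cT_w$ and $w'=w_c$, so $[w']=[w]$ by Lemma~\ref{L:lattice}(c). The theorem now follows from Theorem~\ref{main1}.

\textbf{$W$ is irreducible and not affine.} Let $w$ be straight with full support. We claim that $w$ lies in no proper parabolic subgroup $cW_Ic^{-1}$. If $w\in cW_Ic^{-1}$, each essential wall separates two chambers $w^{-j}c$ and $w^jc$ of the residue $cW_I$, so its reflection lies in $cW_Ic^{-1}$. The reflections in the walls separating $1$ from $w$ already generate $W$. So $I=S$, as claimed.

Krammer \cite[Corollary 6.3.10]{Kr} proved that, in an infinite irreducible non-affine Coxeter group, an element lying in no proper parabolic subgroup generates a subgroup of finite index in its centralizer. Thus $\Omega(w)$ is torsion-free and virtually cyclic, hence cyclic. By Propositions~\ref{P:elliptic}, \ref{P:crooked} and~\ref{P:straight}, formula \eqref{E:log} becomes
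\[
\log\det\Alt(W)=\sum_{\substack{[w]\ \mathrm{prime}\\ \supp w=S}}\ \sum_{k\geq1}\frac1k\tr(e_w^k)\,u^{k\ell(w)}.
\]
Exponentiating gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main3}]
M\"obius inversion gives $\det P_W=\prod_{I\subseteq S}\det\Alt(W_I)$. The factors with $I$ spherical multiply to $\prod_J(\det P_{W_J})^{c_J}$. To the other factors we apply Theorem~\ref{main2}. A straight element $w\in W_I$ is prime in $W_I$ exactly when it is prime in $W$, because $\Omega(w)\subseteq\cT(w)\subseteq W_I$.
\end{proof}

\section{Zeta Functions}\label{S:zeta}

It remains to interpret the Euler factors geometrically.

\subsection{Closed galleries}

Let $\cB$ be a building of type $(W,S)$ with Weyl distance $\delta$. We assume that $\cB$ is \emph{regular}: each panel of type $s$ lies in $q_s+1$ chambers, with $q_s$ finite. Let $\Gamma$ be a group of type-preserving automorphisms that acts freely on the chambers with finitely many orbits, and put $X=\Gamma\backslash\cB$. On the space $\CC(\Ch(X))$ of $\Gamma$-invariant functions on chambers, put
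\[
(e_wf)(C)=\sum_{\delta(C,C')=w}f(C').
\]
Then $e_xe_y=e_{xy}$ when $\ell(xy)=\ell(x)+\ell(y)$, and $(e_s+1)(e_s-q_s)=0$. So the $e_s$ are invertible and satisfy the braid relations.

Let $w\neq1$ be straight. Let $N_k$ be the number of closed galleries of type $w^k$ in $X$, that is, the number of $\Gamma$-orbits of pairs $(C,g)$ with $g\in\Gamma$ and $\delta(C,gC)=w^k$. Define
\[
Z_X^{(w)}(u)=\exp\Bigl(\sum_{k\geq1}\frac{N_k}k\,u^{k\ell(w)}\Bigr).
\]

\subsection{The proof of Corollary~\ref{main4}}

We have $N_k=\tr e_{w^k}=\tr e_w^k$. Hence $Z_X^{(w)}(u)=\det(1-e_wu^{\ell(w)})^{-1}$, and the identity follows from Theorem~\ref{main2}.

For a split, simple, simply connected group over a non-archimedean local field, the prime classes are the $[w_\beta]$. By \cite[Theorem 1.5]{KY}, the zeta function $Z_X^{(\beta)}(u)$ of circular geodesic tubes of type $\beta$ equals $\det(P_{\mathbb T_\beta}\mid\CC(\Ch(X)))$, which is $Z_X^{(w_\beta)}(u)$. This gives the last assertion.\qed

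\end{document}
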